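\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathrm K}
\newcommand{\X}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ga}{\mathrm G}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
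\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Ind}{Ind}

\title{Large Sample Covariance Matrices near a Cusp:\\
Pearcey Universality and the Slow Decay Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the eigenvalues of $\frac1N\mathbf X\mathbf\Sigma\mathbf X^*$ near a regular cusp of the limiting density. Hachem, Hardy and Najim proved convergence to the Pearcey process for complex Gaussian $\mathbf X$, under a decay assumption on the speed at which the cusp forms. We show that the same limit holds for all independent, centred complex entries with $\E|X|^2=1$, $\E X^2=0$ and bounded moments of order $4+\eps$. The matrix $\mathbf\Sigma$ need not be diagonal. We also describe what happens when the decay assumption fails: one finds either the Airy process at each edge of a closing gap, or the sine process at a vanishing minimum of the density. In the sine case, for non-Gaussian entries, the minimum is required to vanish at some polynomial rate. For real entries, we prove that the local statistics agree with those of the real Gaussian model. The proofs rest on a local law at the optimal scale near the cusp.
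\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

When the dimension and the sample size grow proportionally, the spectral measure of a sample covariance matrix converges to a deformed Mar\v cenko--Pastur law \cite{MP,SC}. Its support may have several components. As the parameters vary, two components can merge, and the density then has a cusp at the meeting point.

The local statistics at a regular soft edge are well understood. They were computed for complex Gaussian entries in \cite{BBP,On,HHNedge}, among other works, and shown to be universal in \cite{PY,BPZ,LS,KY,DY}. Recent papers allow dependence within each sample, both for local laws on regular spectral domains \cite{FMPW,MM} and for the largest eigenvalue \cite{CL}.

At a cusp one expects the Pearcey process \cite{BH,TW}. For complex Wishart matrices this was proved by Mo \cite{Mo} when the population covariance has two distinct eigenvalues, and by Hachem, Hardy and Najim \cite[Theorem 5]{HHN} at any regular cusp. The latter theorem needs Gaussian entries, because it starts from an exact determinantal formula. It also needs a decay assumption, and the slow decay case is left open in \cite{HHN,HHNsurvey}.

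Cusp universality has since been established for Wigner-type matrices by Erd\H os, Kr\"uger and Schr\"oder \cite{EKS}, in the real case together with Cipolloni \cite{CEKS}, and for correlated Hermitian matrices by Erd\H os, Henheik and Riabov \cite{EHR}. These theorems assume moments of all orders and a flatness or fullness condition on the covariance of the entries. That condition fails for the linearization of a sample covariance matrix, whose diagonal blocks are deterministic. For Gram matrices with a variance profile, Alt \cite{Alt} proved a local law near the singularities of the density, but did not treat the local statistics. To our knowledge, the Pearcey limit has not been obtained for non-Gaussian sample covariance matrices.

We extend the theorem of \cite{HHN} in two directions. The first and main one is to replace the Gaussian assumption by a moment of order $4+\eps$. No matching of third or fourth moments is needed, and the eigenvectors of the population covariance are arbitrary. The second is to identify the limits when the decay assumption fails, which is new for Gaussian entries too. These limits agree with the known degenerations of the Pearcey process into the Airy and sine processes \cite{BC,NV}. Those degenerations concern the limiting process, whereas here its parameter diverges together with the dimension.

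Several of our tools come from earlier work. The Gaussian local law is proved by following the resolvent along characteristics, as in \cite{HL,vSW}; it was shown in \cite{EHR} that this method avoids the stability analysis at a cusp. Transferring a local law from the Gaussian model by induction on the spectral scale is an idea of Knowles and Yin \cite{KY}, who also used a parity argument to handle third moments. Replacing one sample at a time goes back to \cite{PY,BPZ}. Ma and Misiakiewicz \cite{MM} combine characteristics with a one-sample comparison on regular spectral domains. What we add is a moment estimate of arbitrary order for quadratic forms (Lemma \ref{lem:forms}), and the replacement lemma it implies (Lemma \ref{lem:column}). This one lemma transfers both the local law and the local statistics, so that no relaxation estimate for Dyson Brownian motion is needed.

The results are stated in Section \ref{sec:results}. Section \ref{sec:column} contains the replacement lemma. We prove the local law in Section \ref{sec:local}, the comparison theorem in Section \ref{sec:comparison}, the Gaussian asymptotics in Section \ref{sec:kernel}, and the main theorem in Section \ref{sec:main}.

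\section{Statement of the main results}\label{sec:results}

\subsection{The matrix model and assumptions}

Let $x_1,\dots,x_N$ be the eigenvalues of
\[
\mathbf M_N=\frac1N\mathbf X_N\mathbf\Sigma_N\mathbf X_N^*,
\]
where $\mathbf X_N=(X_{aj})$ is a random $N\times n$ matrix and $\mathbf\Sigma_N$ is a deterministic positive definite matrix with eigenvalues $\lambda_1,\dots,\lambda_n$. The next two assumptions hold throughout the paper.

\begin{assumption}\label{ass:X}
The entries of $\mathbf X_N$ are independent and, for some $\eps_0>0$,
\[
\E X_{aj}=0,\qquad \E|X_{aj}|^2=1,\qquad \sup_{N,a,j}\E|X_{aj}|^{4+\eps_0}<\infty .
\]
Moreover, either $\E X_{aj}^2=0$ for all $a,j$ (the \textbf{complex case}), or $\mathbf X_N$ and $\mathbf\Sigma_N$ are real (the \textbf{real case}).
\end{assumption}

\begin{assumption}\label{ass:Sigma}
As $N\to\infty$, we have $n/N\to\gamma\in(0,\infty)$, the $\lambda_j$ remain in a fixed compact subset of $(0,\infty)$, and $\frac1n\sum_j\delta_{\lambda_j}$ converges weakly to a measure $\nu$.
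\end{assumption}

A superscript $\Ga$ refers to the model with the same $\mathbf\Sigma_N$ and with standard Gaussian entries, complex or real according to the case.

\subsection{Limiting distribution and regular cusp points}

Set
\[
g(z)=\frac1z+\gamma\int\frac{\lambda\,\nu(\dd\lambda)}{1-\lambda z},\qquad
g_N(z)=\frac1z+\frac1N\sum_{j=1}^n\frac{\lambda_j}{1-\lambda_jz}.
\]
We recall some facts from \cite{MP,SC}. For $z$ in the upper half-plane $\C_+$, the equation $g(m)=z$ has a unique solution $m(z)$ with $\im m(z)<0$. It equals $\int(z-x)^{-1}\mu(\dd x)$, where $\mu$ is the limiting spectral measure of $\mathbf M_N$, and it extends continuously to $\R\setminus\{0\}$. In the same way $g_N$ defines a function $m_N$ and a probability measure $\mu_N$ on $[0,\infty)$, and $\mu_N\to\mu$ weakly.

\begin{definition}[\cite{HHN}]
A \textbf{cusp point} is an interior point $\fa>0$ of the support of $\mu$ at which the density of $\mu$ vanishes. It is \textbf{regular} if the real number $\fc=m(\fa)$ satisfies $\liminf_N\min_j|\fc-\lambda_j^{-1}|>0$.
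\end{definition}

From now on $\fa$ is a regular cusp point. By \cite[Propositions 1 and 4]{HHN},
\[
g(\fc)=\fa,\qquad g'(\fc)=g''(\fc)=0,\qquad b:=g^{(3)}(\fc)/6>0,
\]
the functions $g_N$ are holomorphic and converge uniformly to $g$ near $\fc$, and there are real numbers $\fc_N\to\fc$ with $g_N''(\fc_N)=0$. We set
\[
\fa_N=g_N(\fc_N),\qquad \kappa_N=\sqrt N\,g_N'(\fc_N).
\]
One always has $g_N'(\fc_N)\to0$. The \textbf{decay assumption} of \cite{HHN} is that $\kappa_N$ has a finite limit.

\subsection{Fluctuations near a cusp point}

The Pearcey, Airy and sine kernels are
\begin{gather*}
\K^{(\tau)}_{\rm Pe}(x,y)=\frac1{(2i\pi)^2}\int_{\mathcal C}\dd z\int_{-i\infty}^{i\infty}\frac{\dd w}{w-z}\,
e^{xz-\frac{\tau z^2}2+\frac{z^4}4-yw+\frac{\tau w^2}2-\frac{w^4}4},\\
\K_{\rm Ai}(x,y)=\int_0^\infty\Ai(x+t)\Ai(y+t)\,\dd t,\qquad
\K_{\sin}(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)}.
\end{gather*}
Here $\mathcal C$ consists of a curve from $e^{i\pi/4}\infty$ to $e^{-i\pi/4}\infty$ in the right half-plane and of its image under $z\mapsto-z$.

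Assume that $\kappa_N\to\kappa\in[-\infty,+\infty]$, which can always be arranged by passing to a subsequence. We define a centre $E_N$, a scale $\ell_N$ and a kernel $\K_\infty$ in each of three regimes.

\begin{itemize}
\item[(a)] If $\kappa$ is finite, set
\[
E_N=\fa_N,\qquad \ell_N=\Big(\frac{g_N^{(3)}(\fc_N)}6\Big)^{1/4}N^{-3/4},\qquad \K_\infty=\K_{\rm Pe}^{(-\kappa/\sqrt b)}.
\]
\item[(b)] If $\kappa=-\infty$, then $g_N'$ has two real zeros $\fc_N^-<\fc_N^+$ tending to $\fc$. Their images under $g_N$ are the endpoints of a small gap in the support of $\mu_N$. Choose either sign and set, with the real cube root,
\[
E_N=g_N(\fc_N^\pm),\qquad \ell_N=\Big(\frac{g_N''(\fc_N^\pm)}2\Big)^{1/3}N^{-2/3},\qquad \K_\infty=\K_{\rm Ai}.
\]
\item[(c)] If $\kappa=+\infty$, set
\[
E_N=\fa_N,\qquad \ell_N=\frac\pi N\Big(\frac b{g_N'(\fc_N)}\Big)^{1/2},\qquad \K_\infty=\K_{\sin}.
\]
\end{itemize}
The rescaled eigenvalues form the point process
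\begin{equation}\label{eq:process}
\X_N=\sum_{i=1}^N\delta_{(x_i-E_N)/\ell_N},
\end{equation}
and we write $\X_N(\chi)=\int\chi\,\dd\X_N$. Here is our main result.

\begin{theorem}\label{th:main}
Consider the complex case. In regime {\rm(c)}, assume also that $g_N'(\fc_N)=O(N^{-\eps})$ for some $\eps>0$. Then, in each of the three regimes, $\X_N$ converges in distribution, for the vague topology, to the determinantal point process with kernel $\K_\infty$. In particular, for every bounded interval $J$,
\[
\p\big(\X_N(J)=0\big)\xrightarrow[N\to\infty]{}\det(I-\K_\infty)_{L^2(J)}.
\]
If the entries have uniformly bounded moments of every order, then for each $k$ the $k$-point correlation measure of $\X_N$ also converges vaguely to $\det[\K_\infty(y_i,y_j)]_{i,j=1}^k\,\dd y_1\cdots\dd y_k$.
\end{theorem}

\begin{remark}
All three regimes occur in the simplest examples. Suppose that $\mathbf\Sigma_N$ has two fixed eigenvalues, in proportions which converge at rate $O(1/N)$. Then $g_N'(\fc_N)=(1+o(1))(n/N-\gamma)/(\gamma\fc^2)+O(1/N)$. The regime is therefore (a), (b) or (c) according as $(n-\gamma N)/\sqrt N$ tends to a finite limit, to $-\infty$, or to $+\infty$.
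\end{remark}

For complex Gaussian entries, the non-zero eigenvalues form a determinantal process whose kernel $\K_N$ is recalled in \eqref{eq:KN}. In regime (a), \cite[Theorem 5]{HHN} states that, for a suitable choice of the free parameter in $\K_N$,
\begin{equation}\label{eq:kernelconv}
|\ell_N|\,\K_N(E_N+\ell_Nx,E_N+\ell_Ny)\xrightarrow[N\to\infty]{}\K_\infty(x,y)\quad\text{locally uniformly on }\R^2.
\end{equation}
We remove the decay assumption from this statement entirely.

\begin{theorem}\label{th:kernel}
For complex Gaussian entries, \eqref{eq:kernelconv} also holds in regimes {\rm(b)} and {\rm(c)}, however slowly $g_N'(\fc_N)$ tends to zero.
\end{theorem}

\subsection{Comparison with the Gaussian model and local law}

The next two results hold in both the real and the complex case. In the first, $E_N$ and $\ell_N$ are general sequences.

\begin{theorem}\label{th:comparison}
Let $E_N\to\fa$ and $\ell_N\to0$ satisfy, for some $\theta>0$,
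\begin{equation}\label{eq:scale}
\ell_N\geq N^{-1+\theta},\qquad N\ell_N\,|\im m_N(E_N+i\ell_N)|=O(1),
\end{equation}
and define $\X_N$ by \eqref{eq:process}. There is $c>0$ such that, for every real $\chi\in C_c^\infty(\R)$ and every smooth $F$ which is bounded together with each of its derivatives,
\[
\E F\big(\X_N(\chi)\big)-\E F\big(\X_N^\Ga(\chi)\big)=O(N^{-c}).
\]
If the entries have uniformly bounded moments of every order, $F$ may also be a polynomial.
\end{theorem}

\begin{theorem}\label{th:local}
There is $r_0>0$ such that, for all $\theta,\eps>0$, with probability tending to one,
\[
\Big|\frac1N\Tr(z-\mathbf M_N)^{-1}-m_N(z)\Big|\leq\frac{N^\eps}{N\im z}
\]
for all $z$ with $|\re z-\fa|\leq r_0$ and $N^{-1+\theta}\leq\im z\leq1$.
\end{theorem}

\begin{remark}
In the real case, Theorem \ref{th:comparison} applies to all the scalings of Theorem \ref{th:main}. By orthogonal invariance of the Gaussian model, the local statistics then depend asymptotically neither on the law of the entries nor on the eigenvectors of $\mathbf\Sigma_N$. We do not identify the real limiting processes. Nor do we treat non-Gaussian entries in regime (c) when $g_N'(\fc_N)$ decays more slowly than every power of $N$.
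\end{remark}

\paragraph*{Notation.} We write $\Sigma=\mathbf\Sigma_N$, and $N$ is always large. The constants $c,C>0$ do not depend on $N$, and $A\asymp B$ means $cB\leq A\leq CB$. We denote by $\|\cdot\|$ the Euclidean or operator norm, by $\|A\|_\HS=(\Tr A^*A)^{1/2}$ the Hilbert--Schmidt norm, and by $\|\cdot\|_p$ the $L^p$ norm of a random variable. An event has \emph{high probability} if its complement has probability $O(N^{-D})$ for every $D$. We write $A\prec B$ if, for every $\eps>0$, $|A|\leq N^\eps B$ with high probability. Such bounds are uniform in indices and spectral parameters.

\section{Replacement of one sample}\label{sec:column}

\subsection{Truncation}

Set $Y=N^{-1/2}\mathbf X_N^*$, so that $\mathbf M_N=Y^*\Sigma Y$. Fix $\varphi\in(0,1/2)$ with $(\frac12-\varphi)(4+\eps_0)>2$. A random vector or matrix is called \textbf{admissible} if its entries $y$ are independent, have the same moments of orders one and two as the entries of $Y^\Ga$, and satisfy
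\begin{equation}\label{eq:admissible}
\E|y|^d\leq C_d\,N^{-2-\varphi(d-4)},\qquad d=4,5,\dots
\end{equation}
Our estimates depend on the laws of the entries only through $\varphi$ and the constants $C_d$. If the $X_{aj}$ have uniformly bounded moments of every order, then $Y$ is admissible. In particular $Y^\Ga$ is admissible.

\begin{lemma}\label{lem:truncation}
The matrix $Y$ can be coupled with an admissible matrix $Y'$ so that $\p(Y\neq Y')=O(N^{-c})$.
\end{lemma}

\begin{proof}
Put $T=N^{1/2-\varphi}$ and treat the entries $X=X_{aj}$ independently. Let $\Omega$ be the union of $\{|X|>T\}$ and of an independent event of probability $T^{-4-\eps_0}$. Then $\p(\Omega)\asymp T^{-4-\eps_0}$, and
\[
\E\big[|X|^2\mathbf 1_\Omega\big]\leq T^2\p(\Omega)+CT^{-2-\eps_0}\leq CT^2\p(\Omega).
\]
View $X$ as a vector in $\R^2$, or in $\R$ in the real case, and let $e$ and $V$ be its conditional mean and covariance given $\Omega$. Set $X'=X$ outside $\Omega$ and $X'=e+V^{1/2}\sigma$ on $\Omega$, where $\sigma$ is a new vector of independent uniform signs. Then $X'$ has the same moments of orders one and two as $X$. Moreover $|X'|\leq CT$ and $\E|X'|^4\leq C+CT^4\p(\Omega)\leq C$, which gives \eqref{eq:admissible}. Finally $\p(Y\neq Y')\leq CN^2T^{-4-\eps_0}$.
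\end{proof}

\subsection{Products of quadratic forms}

Given a fixed $\xi\in(0,\varphi]$, we use the parameters
\begin{equation}\label{eq:parameters}
q=N^{-\xi},\qquad\delta=\xi/100,\qquad L=N^{5\delta},\qquad\Psi=L^2q^{1/9}=N^{-\xi/90}.
\end{equation}
Let $y$ be an admissible vector of length $n$, and $y^\Ga$ a column of $Y^\Ga$. For a function $Z$ of the vector, set $\D[Z]=\E Z(y)-\E Z(y^\Ga)$. For a deterministic matrix $A$, set $Q_A=y^*Ay-\frac1N\Tr A$. We consider matrices satisfying
\begin{equation}\label{eq:H1}
\max_{i,j}|A_{ij}|\leq L,\qquad\|A\|_\HS\leq LqN.
\end{equation}

\begin{lemma}\label{lem:forms}
If $A_1,\dots,A_k$ satisfy \eqref{eq:H1}, then
\begin{equation}\label{eq:forms1}
|\E\,Q_{A_1}\cdots Q_{A_k}|\leq C_k(Lq^{1/3})^k.
\end{equation}
Moreover $\D[Q_{A_1}]=0$, and
\begin{align}
|\D[Q_{A_1}Q_{A_2}]|&\leq \frac C{N^2}\sum_i|(A_1)_{ii}(A_2)_{ii}|,\label{eq:forms2}\\
|\D[Q_{A_1}\cdots Q_{A_k}]|&\leq \frac{C_k}N(Lq^{1/9})^k,\qquad k\geq3.\label{eq:forms3}
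\end{align}
\end{lemma}

\begin{proof}
Write $Q_A=\sum_{i,j}A_{ij}(\bar y_iy_j-\delta_{ij}/N)$, expand the product, and group the terms according to which of the $2k$ indices coincide. Each group corresponds to a multigraph with $k$ edges, whose vertices carry distinct indices. The number of groups depends only on $k$. Let $d_v$ be the degree of the vertex $v$, with loops counted twice.

The expectation factorizes over the vertices. It vanishes if some vertex has degree one, or has degree two and carries a loop. We discard these graphs. The factor of any other vertex is at most $\E(|y_i|+N^{-1/2})^{d_v}\leq C\omega(d_v)/N$ in modulus, where
\[
\omega(2)=1,\qquad\omega(3)=N^{-1/2},\qquad\omega(d)=N^{-1}q^{d-4}\quad(d\geq4).
\]
Here we used \eqref{eq:admissible}, the Cauchy--Schwarz inequality for $d=3$, and $q\geq N^{-\varphi}\geq N^{-1/2}$. Also $n^{-2}\sum_{i,j}|A_{ij}|\leq\|A\|_\HS/n\leq CLq$. Suppose that the graph contains $p$ non-loop edges with pairwise disjoint endpoints. Using the last bound for these edges, and $|A_{ij}|\leq L$ for the others, we see that the graph contributes at most
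\begin{equation}\label{eq:graph}
C_kL^kq^p\prod_v\omega(d_v).
\end{equation}

Let $t=\sum_v(d_v-2)$, which is a non-negative even integer. Since $d\leq3(d-2)$ for $d\geq3$, at most $3t$ edges touch a vertex of degree at least three. The other edges are not loops, and each meets at most two other edges. We can therefore take $p\geq k/3-t$. As $\omega(d)\leq q^{d-2}$, we have $\prod_v\omega(d_v)\leq q^t$, and \eqref{eq:forms1} follows.

Graphs with $t=0$ involve only second moments, so they cancel in $\D$. If $t>0$, then by parity there is either a vertex of degree at least four, or two vertices of degree three. In both cases
\[
\prod_v\omega(d_v)\leq N^{-1}q^{t-2}.
\]
Hence \eqref{eq:graph} is at most $C_kL^kN^{-1}q^{k/3-2}$. It is also at most $C_kL^kN^{-1}q$, unless $t=2$ and all edges are loops. That exceptional graph is a single vertex with two loops. It occurs only for $k=2$, and it is then the only graph with $t>0$, which gives \eqref{eq:forms2}. For $k\geq3$ we obtain \eqref{eq:forms3}, because $\max(1,k/3-2)\geq k/9$.
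\end{proof}

\subsection{The replacement lemma}

\begin{lemma}\label{lem:column}
Let $A=A_u$ and $R=R_u$ be deterministic matrices depending measurably on a parameter $u$, and let $\varpi$ be a probability measure on the parameter set. Assume that, for every $u$, both matrices satisfy \eqref{eq:H1} and
\begin{equation}\label{eq:H2}
\sum_i|A_{ii}|\leq LqN,\qquad\Big|1+\frac1N\Tr R\Big|\geq\frac1L,\qquad\sup_{w\in\C^n}\Big|\frac{w^*Aw}{1+w^*Rw}\Big|\leq N^2 .
\end{equation}
Set
\[
\Delta=\int\frac{y^*A_uy}{1+y^*R_uy}\,\varpi(\dd u).
\]
Then, for all fixed integers $p\geq1$ and $j,j'\geq0$,
\[
\|\Delta\|_p\leq C\Psi,\qquad\big|\D[\Delta^j\bar\Delta^{j'}]\big|\leq C\Psi/N.
\]
\end{lemma}

\begin{proof}
Put $h=1+\frac1N\Tr R$ and $\alpha=\frac1N\Tr A$, so that $|\alpha/h|\leq L^2q\leq\Psi$. Since $\overline{Q_A}=Q_{A^*}$, \eqref{eq:forms1} gives $\|Q_A/h\|_p+\|Q_R/h\|_p\leq C\Psi$. For every integer $M$,
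\[
\frac{y^*Ay}{1+y^*Ry}=\frac{\alpha+Q_A}h\sum_{l=0}^{M-1}\Big(-\frac{Q_R}h\Big)^l+\frac{y^*Ay}{1+y^*Ry}\Big(-\frac{Q_R}h\Big)^M .
\]
Fix $M$ with $\Psi^M\leq N^{-4}$. The last term is then $O(N^{-2})$ in every $L^p$. Let $P$ be the $\varpi$-integral of the first term. Minkowski's inequality gives $\|P\|_p\leq C\Psi$ and $\|\Delta-P\|_p\leq CN^{-2}$, for $y$ and for $y^\Ga$. This proves the first claim, and reduces the second to the same bound for $\D[P^j\bar P^{j'}]$ with $j+j'\geq1$.

Expand $P^j\bar P^{j'}$. We obtain integrals of boundedly many products of factors $\alpha/h$, $Q_A/h$, $Q_R/h$ and their conjugates, taken at various values of $u$. Each product contains at least one factor of the first two types. Let $k$ be the number of quadratic forms in a product. If $k\leq1$, its contribution to $\D$ is zero. If $k\geq3$, it is at most $C\Psi^k/N$ by \eqref{eq:forms3}. If $k=2$ and one of the forms is of type $Q_A$, then \eqref{eq:forms2} and \eqref{eq:H2} give the bound $CL^4q/N\leq C\Psi^2/N$. If $k=2$ and both forms are of type $Q_R$, then a factor of type $\alpha/h$ is present, and the bound is $CL^6q/N\leq C\Psi^3/N$.
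\end{proof}

\section{The local law: Proof of Theorem \ref{th:local}}\label{sec:local}

\subsection{Preparation}

Write $z=E+i\eta$, and set $s=s(z)=-m_N(z)$ and $\rho=\im s$.

\begin{lemma}\label{lem:deterministic}
For every small $r>0$ there is $r_0\in(0,\fa/2)$ such that, for large $N$, we have $|m_N(z)-\fc|<r$ whenever $z\in\C_+$ and $|z-\fa|<2r_0$. On the domain $\mathcal D=\{|E-\fa|\leq r_0,\ 0<\eta\leq1\}$ we have
\begin{equation}\label{eq:deterministic}
|z|\asymp|s|\asymp1,\qquad\min_j|1+\lambda_js|\geq c,\qquad\rho\geq c\eta.
\end{equation}
\end{lemma}

\begin{proof}
For small $r$, the disc $|w-\fc|\leq r$ stays at a positive distance from $0$ and from the $\lambda_j^{-1}$, and $g-\fa$ does not vanish on its boundary. Thus $|g_N-\fa|>2r_0$ on the boundary, for some $r_0>0$. Since $g_N(m_N(z))=z$, the image under $m_N$ of the half-disc $\{z\in\C_+:|z-\fa|<2r_0\}$ avoids this boundary. The image is connected. It meets the disc, because $m_N\to m$ pointwise and $m(z)\to\fc$ as $z\to\fa$. So it is contained in the disc.

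The bound $\rho\geq c\eta$ follows from tightness of $(\mu_N)$. The other bounds in \eqref{eq:deterministic} hold on the half-disc by the first part. On the rest of $\mathcal D$ we have $\eta\geq r_0$, and they follow from $c\eta\leq\im s\leq|s|\leq1/\eta$.
\end{proof}

We fix such an $r_0$. For any $n\times N$ matrix $Y$, define
\begin{gather*}
R(z)=(YY^*-z\Sigma^{-1})^{-1}=\Sigma^{1/2}(\widetilde M-z)^{-1}\Sigma^{1/2},\qquad\widetilde M=\Sigma^{1/2}YY^*\Sigma^{1/2},\\
h(z)=1+\frac1N\Tr R(z),\qquad
\hat s(z)=\frac1N\Tr(Y^*\Sigma Y-z)^{-1}=\frac1N\Tr\Sigma^{-1}R(z)-\frac{N-n}{Nz}.
\end{gather*}
A matrix is \textbf{$k$-admissible} if it is obtained from an admissible matrix by setting at most $k$ prescribed columns to zero.

\begin{proposition}\label{prop:local}
Fix $k\geq0$ and $\theta\in(0,1)$. Uniformly over $k$-admissible $Y$ and over $z\in\mathcal D$ with $\eta\geq N^{-1+\theta}$,
\[
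\max_{i,j}|R_{ij}|\prec1,\qquad\Big|h+\frac1{zs}\Big|+|\hat s-s|\prec\frac1{N\eta}.
\]
\end{proposition}

On this domain all the functions involved are $CN^2$-Lipschitz in $z$. A union bound over a grid shows that the estimates hold for all $z$ simultaneously. Theorem \ref{th:local} therefore follows from Proposition \ref{prop:local} and Lemma \ref{lem:truncation}.

We shall use three elementary facts. First, if $\phi:\C_+\to\C_+$ is holomorphic and $z'=E+i\eta'$ with $\eta'\geq\eta$, the Schwarz--Pick lemma gives
\begin{equation}\label{eq:Pick}
|\phi(z)-\phi(z')|\leq(\eta'/\eta-1)\im\phi(z').
\end{equation}
This applies to $s$, $\hat s$, $h$, and to $w^*Rw$ for $w\neq0$. It also applies to $-1/(zh)$, since $\im(zh)\geq\eta$.

Second, the spectral theorem gives $\|R\|\leq C/\eta$ and $\|Re_i\|^2+\|R^*e_i\|^2\leq C\im R_{ii}/\eta$, where $(e_i)$ is the standard basis. Consequently, for every matrix $B$,
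\begin{equation}\label{eq:Ward}
\begin{gathered}
\|R\|_\HS^2\leq\frac C\eta\im\Tr R,\qquad\|RBR\|_\HS\leq\frac{C\|B\|}\eta\|R\|_\HS,\\
|(RBR)_{ij}|\leq\frac{C\|B\|}\eta\sqrt{\im R_{ii}\,\im R_{jj}}.
\end{gathered}
\end{equation}

Third, let $y$ be a column of $Y$, and let $R_0$ be the matrix $R$ computed with this column set to zero. The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
\Tr BR=\Tr BR_0-\frac{y^*R_0BR_0y}{1+y^*R_0y}.
\end{equation}
In particular, whatever the vector $y$, the fraction is bounded by $C/\eta$ times the trace norm of $B$. This gives the last condition of \eqref{eq:H2} in every application below.

\subsection{Step 1: Gaussian entries}

We first prove Proposition \ref{prop:local} when $Y$ is $Y^\Ga$ with $k$ columns set to zero. Fix $\eps\in(0,\theta/5)$, a point $z\in\mathcal D$ and a unit vector $w\in\C^n$. Suppose for now that
\begin{equation}\label{eq:above}
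N\eta\rho\geq N^{5\eps}.
\end{equation}

\paragraph*{The flow.} Let $\zeta=\sqrt z$ be the root in the first quadrant, so that $\im\zeta\asymp\eta$. Set
\[
s_2=\zeta s,\qquad\Pi=-(\zeta\Sigma^{-1}+s_2)^{-1},\qquad s_1=\frac1N\Tr\Pi,\qquad\rho_\alpha=\im s_\alpha\quad(\alpha=1,2).
\]
The equation $g_N(-s)=z$ reads $s_2=-1/(\zeta+s_1)$. We have $\rho_2\leq C\rho$ by \eqref{eq:deterministic}, and
\[
\rho_2=\frac{\im\zeta}2\int\big(|\sqrt x-\zeta|^{-2}+|\sqrt x+\zeta|^{-2}\big)\mu_N(\dd x)\geq c\rho,
\]
because $|x-z|\geq|\zeta||\sqrt x-\zeta|$. By \eqref{eq:deterministic}, the eigenvalues of $\Pi$ then have modulus $\asymp1$ and imaginary part $\asymp\rho$. Thus $\rho_1\asymp\rho_2\asymp\rho$.

Let $Y_t$ be an $n\times(N-k)$ matrix of independent real or complex Brownian motions with variance $t/N$. For $t\in[0,1]$ set
\[
W_t=\begin{pmatrix}0&Y_t\\Y_t^*&0\end{pmatrix},\qquad
H_t=W_t-\begin{pmatrix}\zeta\Sigma^{-1}+(1-t)s_2&0\\0&\zeta+(1-t)s_1\end{pmatrix},\qquad G_t=H_t^{-1}.
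\]
Let $P_1,P_2$ be the projections onto the two blocks, and view $w$ as a vector in the first block. Put $u_\alpha(t)=\frac1N\Tr P_\alpha G_t$ and $\psi_t=w^*G_tw$. We have $G_0=\Pi\oplus s_2I$. At time one we may identify $Y_1$ with the non-zero columns of $Y$, and Schur's formula gives
\begin{equation}\label{eq:timeone}
\psi_1=\zeta w^*Rw,\qquad u_1(1)-s_1=\zeta\Big(h+\frac1{zs}\Big),\qquad u_2(1)-s_2=\zeta(\hat s-s)+O(1/N).
\end{equation}
By It\^o's formula,
\begin{equation}\label{eq:Ito}
\dd G=-G\,\dd W\,G+G\Big[(u_2-s_2)P_1+(u_1-s_1)P_2+\frac1NJ\Big]G\,\dd t,
\end{equation}
where $J=0$ in the complex case and $J=P_1G^{\mathsf T}P_2+P_2G^{\mathsf T}P_1$ in the real case.

Let $\tau_t=1-t+c_0\eta/\rho$, with $c_0>0$ so small that $-\im H_t\geq\tau_t(\rho_2P_1+\rho_1P_2)$. Then $\|G_t\|\leq C/(\tau_t\rho)$. The identities $\im G=G^*(-\im H)G=G(-\im H)G^*$ give, for every vector $x$,
\begin{equation}\label{eq:Ward2}
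\rho_2\|P_1Gx\|^2+\rho_1\|P_2Gx\|^2\leq\tau_t^{-1}\im x^*Gx,
\end{equation}
and the same inequality with $G^*$ on the left-hand side. Define
\[
\Lambda_t=N\tau_t\rho^2\geq c_0N^{5\eps},\qquad D_t=\max_{\alpha=1,2}\frac{|u_\alpha(t)-s_\alpha|}{\rho_\alpha}.
\]
Note that $D_0\leq C/(N\rho)\leq C/\Lambda_0$, and that
\begin{equation}\label{eq:integral}
\int_0^t\frac{\dd t'}{\tau_{t'}\Lambda_{t'}^j}\leq\frac1{\Lambda_t^j},\qquad j=1,2.
\end{equation}
Let $T$ be the first time at which $D_t\geq N^{2\eps}/\Lambda_t$ or $|\psi_t-\psi_0|\geq\rho$, with $T=1$ if there is no such time. For $t\leq T$, the imaginary parts of $u_1$, $u_2$ and $\psi$ are $O(\rho)$. So \eqref{eq:Ward2} yields
\begin{equation}\label{eq:norms}
\|G\|_\HS^2\leq CN/\tau_t,\qquad\|Gw\|^2+\|G^*w\|^2\leq C/\tau_t.
\end{equation}

\paragraph*{The traces.} We have $|\Tr P_\alpha GP_\beta G|\leq\frac12(\|P_\beta GP_\alpha\|_\HS^2+\|P_\beta G^*P_\alpha\|_\HS^2)$. Sum \eqref{eq:Ward2} over a basis of block $\alpha$. This shows that the first two drift terms in \eqref{eq:Ito} contribute at most
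\[
\frac{D_t\im u_\alpha}{\tau_t}\leq\rho_\alpha\frac{D_t(1+D_t)}{\tau_t}
\]
to the drift of $u_\alpha$. It is essential that no constant is lost in this bound. For $t\leq T$, the term with $J$ contributes at most $CN^{-2}\|G\|\|G\|_\HS^2\leq C\rho/(\tau_t\Lambda_t)$. The quadratic variation of the martingale part of $u_\alpha$ grows at rate at most
\[
CN^{-3}\|GP_\alpha G\|_\HS^2\leq C\rho^2/(\tau_t\Lambda_t^2).
\]
Split $[0,1]$ into $O(\log N)$ intervals on each of which $\tau_t$ varies by a factor at most two. By \eqref{eq:integral} and the exponential martingale inequality, with high probability the martingale is bounded by $N^\eps\rho/\Lambda_t$ for all $t\leq T$. On this event,
\[
D_t\leq\frac{CN^\eps}{\Lambda_t}+\int_0^t\beta_{t'}D_{t'}\,\dd t',\qquad\beta_t=\frac1{\tau_t}\Big(1+\frac{N^{2\eps}}{\Lambda_t}\Big),\qquad t\leq T.
\]
By \eqref{eq:integral}, $\exp\int_{t'}^t\beta\leq C\tau_{t'}/\tau_t=C\Lambda_{t'}/\Lambda_t$. Gr\"onwall's lemma therefore gives
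\begin{equation}\label{eq:Dt}
D_t\leq\frac{CN^\eps}{\Lambda_t}\Big(1+\int_0^t\beta_{t'}\,\dd t'\Big)\leq\frac{CN^\eps\log N}{\Lambda_t},\qquad t\leq T.
\end{equation}

\paragraph*{The entries.} For $t\leq T$, \eqref{eq:Ito} and \eqref{eq:norms} bound the drift of $\psi_t$ by
\[
\frac C{\tau_t}\Big(\rho D_t+\frac{\|G\|}N\Big)\leq\frac{CN^{2\eps}\rho}{\tau_t\Lambda_t}.
\]
The rate of its quadratic variation is at most $C/(N\tau_t^2)=C\rho^2/(\tau_t\Lambda_t)$. So, with high probability,
\[
|\psi_t-\psi_0|\leq C\rho\big(N^{2\eps}\Lambda_1^{-1}+N^\eps\Lambda_1^{-1/2}\big)\leq\rho/2,\qquad t\leq T.
\]
Together with \eqref{eq:Dt}, this shows that neither stopping condition is met at time $T$. Hence $T=1$. By \eqref{eq:timeone}, we have proved that under \eqref{eq:above}, with high probability,
\begin{equation}\label{eq:gauss}
|w^*Rw|\leq C,\qquad\im w^*Rw\leq C\rho,\qquad\Big|h+\frac1{zs}\Big|+|\hat s-s|\leq\frac{CN^{2\eps}}{N\eta}.
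\end{equation}

\paragraph*{Smaller values of $\eta$.} Suppose now that $\eta\geq N^{-1+\theta}$ and that \eqref{eq:above} fails. By continuity there is $\eta'\in(\eta,1)$ such that $N\eta'\rho(z')=N^{5\eps}$, where $z'=E+i\eta'$. By \eqref{eq:gauss}, the functions $w^*Rw$, $h$, $\hat s$ and $s$ have imaginary part $O(\rho(z'))$ at $z'$, with high probability. By \eqref{eq:Pick}, each of them changes by at most $CN^{5\eps}/(N\eta)=o(1)$ between $z'$ and $z$. The same is true of $1/(zs)$, by \eqref{eq:deterministic} and $\eta'\leq C\rho(z')$. Since $\eps$ is arbitrarily small, and the entries of $R$ are recovered by polarization, Proposition \ref{prop:local} holds for Gaussian entries.

\subsection{Step 2: General entries}

Fix $0<\xi\leq\min(\varphi,\theta/2)$, take the parameters \eqref{eq:parameters}, and set $\eta_l=\max(N^{-l\delta},N^{-1+\theta})$. Consider the following statements. Each is understood for every fixed $k$, uniformly over $k$-admissible matrices and over $z\in\mathcal D$ with $\eta\geq\eta_l$.
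\begin{align*}
(\mathrm A_l)&\qquad\max_{i,j}|R_{ij}|+|h|^{-1}\prec N^\delta;\\
(\mathrm B_l)&\qquad\max_{i,j}|R_{ij}|\prec1,\qquad\Big|h+\frac1{zs}\Big|+|\hat s-s|\prec\frac{N^\xi}{N\eta}.
\end{align*}
Statement $(\mathrm A_1)$ holds deterministically, since $\|R\|+|h|^{-1}\leq C/\eta$. Next, $(\mathrm B_l)$ implies $(\mathrm A_{l+1})$. Indeed, it gives $|h|\geq c$ with high probability for $\eta\geq\eta_l$, and we apply \eqref{eq:Pick} to $-1/(zh)$ and to $w^*Rw$, and polarize. If we show that $(\mathrm A_l)$ implies $(\mathrm B_l)$, a bounded number of steps reaches $\eta_l=N^{-1+\theta}$. Proposition \ref{prop:local} then follows, because $\xi$ is arbitrarily small.

Assume $(\mathrm A_l)$. We have to prove $S\prec1$ for
\[
S=R_{ij},\qquad S=N^{1-\xi}\eta\Big(h+\frac1{zs}\Big),\qquad S=N^{1-\xi}\eta\,(\hat s-s).
\]
Up to a deterministic constant, $S=\Tr BR$, where $B$ is respectively $e_je_i^*$, $q\eta I$ and $q\eta\Sigma^{-1}$. In each case $|S|\leq N^2$ deterministically.

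Replace the non-zero columns of $Y$ one at a time by independent Gaussian columns. All the intermediate matrices are $k$-admissible. Consider one replacement, and let $S$ and $S'$ be the values before and after it. Let $S_0$, $R_0$ and $h_0$ correspond to the matrix in which that column is zero. This matrix is $(k+1)$-admissible. By $(\mathrm A_l)$, the event
\[
\Omega=\Big\{\max_{i,j}|(R_0)_{ij}|+|h_0|^{-1}\leq N^{2\delta}\Big\},
\]
which depends only on the other columns, has high probability.

On $\Omega$, the matrices $R_0$ and $A=R_0BR_0$ satisfy \eqref{eq:H1} and \eqref{eq:H2}. Indeed, $1/(N\eta)\leq q^2$, so \eqref{eq:Ward} gives $\|R_0\|_\HS\leq CN^\delta qN$. If $B=e_je_i^*$, the entries of $A$ are at most $N^{4\delta}$, and both $\|A\|_\HS$ and $\sum_{i'}|A_{i'i'}|$ are bounded by
\[
\|R_0e_j\|\,\|R_0^*e_i\|\leq CN^{2\delta}/\eta\leq LqN.
\]
In the other two cases, \eqref{eq:Ward} bounds the entries of $A$ by $CqN^{2\delta}$, and gives $\|A\|_\HS\leq C\|R_0\|_\HS$.

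By \eqref{eq:SM}, $S=S_0-\Delta(y)$ and $S'=S_0-\Delta(y^\Ga)$, with $\Delta$ as in Lemma \ref{lem:column} and $\varpi$ a point mass. Expand $|S_0-\Delta|^{2p}$ as a polynomial in $\Delta$ and $\bar\Delta$, and apply that lemma conditionally on the other columns. We get
\[
\big|\E|S|^{2p}-\E|S'|^{2p}\big|\leq\frac{C\Psi}N\big(1+\E[|S_0|^{2p}\mathbf 1_\Omega]\big)\leq\frac{C\Psi}N\big(1+\E|S'|^{2p}\big),
\]
where the last step uses $\|\Delta\|_{2p}\leq C\Psi$ on $\Omega$. After at most $N$ replacements, it follows that $1+\E|S|^{2p}$ for the original matrix is at most twice its value for Gaussian entries. By Step 1, the latter is $O(N^\eps)$ for all $p$ and $\eps>0$. Markov's inequality gives $S\prec1$. This proves $(\mathrm B_l)$, and with it Proposition \ref{prop:local} and Theorem \ref{th:local}.\qed

\section{Comparison of local statistics: Proof of Theorem \ref{th:comparison}}\label{sec:comparison}

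By Lemma \ref{lem:truncation}, it suffices to treat an admissible $Y$ and a smooth $F$ which, together with each of its derivatives, has at most polynomial growth. Write $E=E_N$ and $\ell=\ell_N$. Take the parameters \eqref{eq:parameters} with $\xi=\min(\varphi,\theta/4)$, and set
\[
\eta=N^{-\delta}\ell\geq N^{-1+\theta/2},\qquad z_u=E+\ell u+i\eta,\qquad u\in I,
\]
where $I$ is a compact interval containing the support of $\chi$.

\subsection{Step 1: Smoothing}

In this step $Y$ may be any $1$-admissible matrix. Write the eigenvalues of $\widetilde M$ as $E+\ell t_i$. The non-zero ones are those of $Y^*\Sigma Y$, so $\X_N(\chi)=\sum_i\chi(t_i)$. By Proposition \ref{prop:local}, \eqref{eq:scale} and the bound $\ell\leq C\im s(E+i\ell)$,
\begin{equation}\label{eq:count}
\sum_i\frac1{1+t_i^2}=N\ell\im\hat s(E+i\ell)+O(N\ell^2)\prec1.
\end{equation}
Define
\[
S=\frac\ell\pi\im\int_I\chi(u)\Tr\Sigma^{-1}R(z_u)\,\dd u=\sum_i(\chi*\mathcal P)(t_i),\qquad\mathcal P(t)=\frac1\pi\frac{N^{-\delta}}{t^2+N^{-2\delta}}.
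\]
We have $|\chi*\mathcal P-\chi|(t)\leq CN^{-\delta}/(1+t^2)$. This is immediate far from $I$, and near $I$ it follows from $|\chi(t+x)+\chi(t-x)-2\chi(t)|\leq C\min(1,x^2)$. Thus \eqref{eq:count} gives $S\prec1$ and $S-\X_N(\chi)\prec N^{-\delta}$. Both quantities are $O(N)$ deterministically, so
\begin{equation}\label{eq:smooth}
\E F\big(\X_N(\chi)\big)=\E F(S)+O(N^{-\delta/2}).
\end{equation}

\subsection{Step 2: Replacement and conclusion}

Replace the columns one at a time, with the notation $S$, $S'$, $S_0$, $R_0$, $h_0$ of the previous section. By \eqref{eq:SM}, $S=S_0-\im\Delta(y)$ and $S'=S_0-\im\Delta(y^\Ga)$. Here $\varpi$ is the uniform law on $I$, and
\[
R_u=R_0(z_u),\qquad A_u=\pi^{-1}|I|\,\chi(u)\,\ell\,R_u\Sigma^{-1}R_u.
\]
We check the hypotheses of Lemma \ref{lem:column}, simultaneously for all $u\in I$. Proposition \ref{prop:local} and \eqref{eq:Ward} give
\begin{gather*}
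\max_{i,j}|(R_u)_{ij}|+|h_0(z_u)|^{-1}\prec1,\qquad\|R_u\|_\HS\prec qN,\\
\max_{i,j}|(A_u)_{ij}|\prec N^\delta,\qquad\|A_u\|_\HS\prec N^\delta qN.
\end{gather*}
Since $\mathcal P(t-u)\leq CN^\delta/(1+t^2)$ for $u\in I$, \eqref{eq:count} gives $\im\Tr R_u\prec N^\delta/\ell$. Hence, by \eqref{eq:Ward} and \eqref{eq:scale},
\[
\sum_i|(A_u)_{ii}|\leq CN^\delta\im\Tr R_u\prec N^{2\delta}/\ell\leq N^{2\delta}qN.
\]
This last estimate expresses the smallness of the density, and it is the reason why the fourth moments need not match.

So \eqref{eq:H1} and \eqref{eq:H2} hold on an event of high probability which depends only on the other columns. On this event, expand $F(S_0-\im\Delta)$ around $S_0$, with a remainder of a fixed order $M$ such that $\Psi^M\leq N^{-2}$. The remainder is at most $C(1+|S_0|+|\Delta|)^C|\Delta|^M$. Applying Lemma \ref{lem:column} to the remainder and to each term of the expansion, we obtain
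\[
|\E F(S)-\E F(S')|\leq\frac{C\Psi}N\,\E(1+|S_0|)^C=O(N^{-1-\delta/2}).
\]
Here we used $\Psi\leq N^{-\delta}$, $S_0\prec1$ and $S_0=O(N)$. Summing over the $N$ columns, and using \eqref{eq:smooth} for $Y$ and for $Y^\Ga$, completes the proof.\qed

\section{The slow decay regimes: Proof of Theorem \ref{th:kernel}}\label{sec:kernel}

\subsection{Preparation}

For complex Gaussian entries, a correlation kernel of the non-zero eigenvalues is \cite{BBP,On}
\begin{equation}\label{eq:KN}
\K_N(x,y)=\frac N{(2i\pi)^2}\oint_\Gamma\dd z\oint_\Theta\dd w\,\frac{e^{-Nx(z-u)+Ny(w-u)}}{w-z}\Big(\frac zw\Big)^N\prod_{j=1}^n\frac{w-\lambda_j^{-1}}{z-\lambda_j^{-1}},
\end{equation}
see also \cite[(4.1)]{HHN}. The contours are disjoint and positively oriented, $\Gamma$ surrounds the $\lambda_j^{-1}$, and $\Theta$ surrounds $0$. The parameter $u\in\R$ is free: changing it conjugates the kernel and leaves the point process unchanged.

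Write $\ell=\ell_N$ and $f_N(z)=-E_Nz+\log z-\frac1N\sum_j\log(1-\lambda_jz)$, so that $f_N'=g_N-E_N$. The left-hand side of \eqref{eq:kernelconv} equals
\begin{multline}\label{eq:crossing}
\frac{N|\ell|}{(2i\pi)^2}\oint_\Gamma\dd z\oint_\Theta\dd w\,\frac{e^{-N\ell x(z-u)+N\ell y(w-u)}}{w-z}\,e^{Nf_N(z)-Nf_N(w)}\\
+\frac{N|\ell|}{2i\pi}\oint_\Theta\Ind_\Gamma(w)\,e^{N\ell(y-x)(w-u)}\,\dd w .
\end{multline}
In this formula $\Gamma$ may be any cycle of index one about each $\lambda_j^{-1}$, and $\Theta$ any closed curve of index one about $0$. They may meet at finitely many points, at non-zero angles. To see this, compute the $z$-integral by residues. The residue at $z=w$ cancels the second term. The other residues give a rational function of $w$ whose poles are cancelled by $\prod_j(w-\lambda_j^{-1})$. What remains is holomorphic for $w\neq0$ and does not depend on $\Gamma$.

\paragraph*{Factorization near $\fc$.} Let $\mathcal B$ be the closed disc of centre $\fc$ and of small fixed radius $r$. Since $E_N\to\fa$, Hurwitz's theorem shows that $g_N-E_N$ has exactly three zeros $z_1,z_2,z_3$ in $\mathcal B$, all tending to $\fc$. For $r$ small and $N$ large,
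\begin{equation}\label{eq:factor}
g_N(z)-E_N=b\,U_N(z)\prod_{j=1}^3(z-z_j),\qquad|U_N-1|\leq\frac1{100}\quad\text{on }\mathcal B.
\end{equation}
Indeed, by the maximum principle, $U_N$ converges uniformly to $(g(z)-\fa)/(b(z-\fc)^3)$. In regimes (b) and (c), put $v_0=(|g_N'(\fc_N)|/b)^{1/2}$. Then $v_0\to0$, $Nv_0^4\to\infty$, and by Taylor's formula
\begin{equation}\label{eq:cubic}
\frac{g_N(\fc_N+v_0\zeta)-\fa_N}{bv_0^3}\longrightarrow
\begin{cases}\zeta^3-\zeta&\text{in regime (b)},\\ \zeta^3+\zeta&\text{in regime (c)},\end{cases}
\end{equation}
locally uniformly on $\C$. With Hurwitz's theorem, this locates the zeros $z_j$.

\paragraph*{The outer contours.} Let $\mathcal K\subset\R\setminus\{\fc\}$ be the compact set defined in \cite[Section 4.1]{HHN}, which contains $0$ and all the $\lambda_j^{-1}$ for large $N$. Locally uniformly on $\C\setminus\mathcal K$, $\re f_N$ converges to
\[
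\re f(z)=-\fa\re z+\log|z|-\gamma\int\log|1-\lambda z|\,\nu(\dd\lambda).
\]
We use the contours constructed in \cite[Section 4.3, Lemma 4.8 and Proposition 8]{HHN}. Their construction involves only the level sets of $\re f$, and not the decay assumption. For every small $r$, it provides three piecewise smooth arcs in $\C\setminus\mathcal K$, independent of $N$:
\begin{itemize}
\item an arc $\Gamma^+_\out$ from $\fc+re^{-i\pi/4}$ to $\fc+re^{i\pi/4}$, and an arc $\Gamma^-_\out$ from $\fc+re^{3i\pi/4}$ to $\fc+re^{-3i\pi/4}$, on which $\re f<\re f(\fc)$;
\item an arc $\Theta_\out$ from $\fc+ir$ to $\fc-ir$, on which $\re f>\re f(\fc)$.
\end{itemize}
When each arc is closed by two radii of $\mathcal B$, the first two form a cycle of index one about each $\lambda_j^{-1}$ and of index zero on $\Theta_\out$. The third has index one about $0$.

We shall replace these radii by \emph{inner contours} in $\mathcal B$, of bounded length, such that
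\begin{equation}\label{eq:levels}
\re f_N\leq f_N^*\ \text{ on the inner part of }\Gamma,\qquad\re f_N\geq f_N^*\ \text{ on the inner part of }\Theta,
\end{equation}
for some $f_N^*\to\re f(\fc)$. Their endpoints $\fc+re^{i\vartheta}$ will have angles $\vartheta$ tending to $\pm\pi/4$ and $\pm3\pi/4$ for $\Gamma$, and to angles within $\pi/12$ of $\pm\pi/2$ for $\Theta$. We join these endpoints to the outer arcs along $\partial\mathcal B$, and count the joining arcs as outer parts. Since
\[
\re f(\fc+re^{i\vartheta})-\re f(\fc)=\frac b4r^4\cos4\vartheta+O(r^5),
\]
the inequalities in \eqref{eq:levels} hold on the outer parts with a fixed positive margin. By equicontinuity of $\re f_N$, the outer part of each contour stays at a positive distance from the other contour. For bounded $x,y$, the part of the double integral in \eqref{eq:crossing} where $z$ or $w$ lies on an outer part is therefore $O(Ne^{CN|\ell|-cN})$. This tends to zero because $\ell\to0$.

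It remains to choose the inner contours. In both regimes we write $z=u+v\zeta$ and $w=u+v\omega$, with $u,v$ real and $|v|\asymp v_0$, and we set $\Lambda=Nbv^4\to\infty$. All inner contours are stopped at $\partial\mathcal B$.

\subsection{Step 1: The sine regime}

In regime (c), \eqref{eq:cubic} shows that the zeros $z_j$ are $\fc_N$ and $u\pm iv$, where $v\sim v_0$ and $u-\fc_N=o(v)$. This defines $u$ and $v$, and $N\ell v\to\pi$. Set $f_N^*=\re f_N(u+iv)$ and
\[
\Phi_N(\zeta)=\frac{f_N(u+v\zeta)-f_N^*}{bv^4},\qquad\Phi(\zeta)=\frac{(\zeta^2+1)^2}4.
\]
By \eqref{eq:factor}, $\Phi_N'(\zeta)=U_N(u+v\zeta)(\zeta+o(1))(\zeta^2+1)$. Hence $|\Phi_N'-\Phi'|\leq\frac1{100}(1+|\zeta|)|\zeta^2+1|$. For $\im\zeta\geq0$, integrate this bound along the segment from $i$ to $\zeta$. At a point $\zeta'$ of the segment, $|\zeta'-i|\leq|\zeta-i|$, while $1+|\zeta'|$ and $|\zeta'+i|$ are at most $2+|\zeta-i|\leq3|\zeta+i|$. We obtain
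\[
|\re\Phi_N(\zeta)-\re\Phi(\zeta)|\leq\tfrac18|\zeta^2+1|^2.
\]
By conjugation, this holds for $\im\zeta\leq0$ too.

For $\Theta$ we take the imaginary $\omega$-axis, oriented upwards. On it $\Phi=|\omega^2+1|^2/4$. For $\Gamma$ we take the hyperbola $(\im\zeta)^2-(\re\zeta)^2=1$, with the upper branch oriented leftwards and the lower branch rightwards. On it $\Phi=-|\zeta^2+1|^2/4$. Thus \eqref{eq:levels} holds, and the inner double integral is at most
\[
C\iint\exp\Big(C(|\zeta|+|\omega|)-\frac\Lambda8\big(|\zeta^2+1|^2+|\omega^2+1|^2\big)\Big)\frac{|\dd\zeta|\,|\dd\omega|}{|\zeta-\omega|}.
\]
The contours cross at right angles at $\pm i$, so the singularity is integrable. The integral tends to zero by dominated convergence.

Along $\Theta$, the index of $\Gamma$ is one between $u-iv$ and $u+iv$, and zero elsewhere. The second term of \eqref{eq:crossing} is therefore
\[
\frac{N\ell}{2i\pi}\int_{u-iv}^{u+iv}e^{N\ell(y-x)(w-u)}\,\dd w=\frac{\sin\big(N\ell v(x-y)\big)}{\pi(x-y)},
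\]
which converges locally uniformly to $\K_{\sin}(x,y)$.

\subsection{Step 2: The Airy regime}

In regime (b), \eqref{eq:cubic} gives $\fc_N^\pm=\fc_N\pm v_0(3^{-1/2}+o(1))$. Take $u=\fc_N^\pm$. The zeros $z_j$ are $u$, counted twice, and a real number $u-3v$ with $v\sim\pm v_0/\sqrt3$. Set $f_N^*=\re f_N(u)$ and
\[
\Phi_N(\zeta)=\frac{f_N(u+v\zeta)-f_N(u)}{bv^4},\qquad\Phi(\zeta)=\frac{\zeta^4}4+\zeta^3,\qquad V(\zeta)=\frac{|\zeta|^4}4+|\zeta|^3.
\]
By \eqref{eq:factor}, $\Phi_N'(\zeta)=U_N(u+v\zeta)\,\zeta^2(\zeta+3)$, so that $|\Phi_N-\Phi|\leq V/100$. We use three wedges, parametrized by $t\geq0$:
\[
\begin{array}{ll}
\Gamma_1=\{te^{\pm i\pi/4}\}:&\re\Phi=-t^4/4-t^3/\sqrt2\leq-V/2,\\[3pt]
\Gamma_2=\{-3+te^{\pm3i\pi/4}\}:\quad&\re\Phi=-27/4-\sqrt2\,t^3-t^4/4\leq-V/40,\\[3pt]
\Theta_1=\{te^{\pm7i\pi/12}\}:&\re\Phi=t^4/8+t^3/\sqrt2\geq V/2.
\end{array}
\]
On $\Gamma_2$ we used $V\leq270+4t^3+2t^4$. It follows that
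\begin{equation}\label{eq:airybound}
\re\Phi_N(\zeta)\leq-c|\zeta|^3\ \text{ on }\Gamma_1\cup\Gamma_2,\qquad\re\Phi_N(\omega)\geq c|\omega|^3\ \text{ on }\Theta_1,
\end{equation}
which gives \eqref{eq:levels}. To match the outer arcs, $\Gamma_1$ is oriented downwards and $\Gamma_2$ upwards. The wedge $\Theta_1$ is oriented upwards if $v>0$ and downwards if $v<0$. The contours meet only at $u$, so $\Ind_\Gamma=0$ on the connected set $\Theta\setminus\{u\}$. The second term of \eqref{eq:crossing} thus vanishes.

Since $g_N''(u)/2=3bvU_N(u)$, the numbers $\ell$ and $v$ have the same sign, and $(N\ell v)^3=3U_N(u)\Lambda$. Substitute $Z=N\ell v\zeta$ and $W=N\ell v\omega$. The factor $|\ell|/\ell$ compensates for the orientation of $\Theta_1$, so we may drop it and orient this wedge upwards. For fixed $Z$ we have $\Lambda\Phi_N(\zeta)\to Z^3/3$. By \eqref{eq:airybound}, for bounded $x,y$ the integrand is dominated by
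\[
|Z-W|^{-1}\exp\big(C(|Z|+|W|)-c(|Z|^3+|W|^3)\big).
\]
On the image of $\Gamma_2$ we have $|Z|\geq3N\ell v\to\infty$ and $|Z-W|\geq1$, so this part tends to zero. The bound is integrable on $\Gamma_1\times\Theta_1$. By dominated convergence, \eqref{eq:crossing} tends locally uniformly to
\[
\frac1{(2i\pi)^2}\int_{\Gamma_1}\dd Z\int_{\Theta_1}\dd W\,\frac{e^{Z^3/3-xZ-W^3/3+yW}}{W-Z}=\K_{\rm Ai}(x,y).
\]
The equality follows from $(Z-W)^{-1}=\int_0^\infty e^{-t(Z-W)}\dd t$ and the contour integral formula for $\Ai$. This proves Theorem \ref{th:kernel}.\qed

\section{Universality near the cusp: Proof of Theorem \ref{th:main}}\label{sec:main}

We first check that $E_N$ and $\ell=|\ell_N|$ satisfy \eqref{eq:scale}. The factorization \eqref{eq:factor} is valid in all three regimes. By Lemma \ref{lem:deterministic}, the point $m_*=m_N(E_N+i\ell)$ lies in $\mathcal B$. Since $g_N(m_*)-E_N=i\ell$,
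\begin{equation}\label{eq:product}
|m_*-z_1|\,|m_*-z_2|\,|m_*-z_3|\leq C\ell.
\end{equation}

In regime (a), $\ell\asymp N^{-3/4}$. Each zero $z_j\neq\fc_N$ satisfies $g_N'(\fc_N)+(b+o(1))(z_j-\fc_N)^2=0$, so $|\im z_j|\leq CN^{-1/4}$ for all $j$. By \eqref{eq:product}, $|\im m_*|\leq CN^{-1/4}$, and \eqref{eq:scale} follows.

In regime (b), the zeros are real, and two of them are at distance $3|v|$. Each factor in \eqref{eq:product} is at least $|\im m_*|$, and one of them is at least $3|v|/2$. Hence $|\im m_*|\leq C(\ell/|v|)^{1/2}$. Since $\ell\asymp|v|^{1/3}N^{-2/3}$ and $Nv^4\to\infty$, we get $N\ell|\im m_*|\leq C$ and $\ell\geq N^{-3/4}$.

In regime (c), $\ell\asymp1/(Nv)=o(v^3)$. So \eqref{eq:product} gives $|\im m_*|\leq v+C\ell^{1/3}\leq Cv$, and $N\ell|\im m_*|\leq C$. The hypothesis $g_N'(\fc_N)=O(N^{-\eps})$, which is used only here, gives $\ell\geq cN^{-1+\eps/2}$.

Theorem \ref{th:comparison} therefore applies, after reflecting the test function if $\ell_N<0$. For Gaussian entries, \eqref{eq:kernelconv} holds by \cite[Theorem 5]{HHN} in regime (a), and by Theorem \ref{th:kernel} in regimes (b) and (c). Locally uniform convergence of kernels implies convergence of the correlation functions and, by Hadamard's inequality, of the Fredholm series for the Laplace functionals. So $\X_N^\Ga$ converges in distribution to the determinantal process $\X_\infty$ with kernel $\K_\infty$.

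Taking $F(x)=e^{ix}$ in Theorem \ref{th:comparison}, we obtain $\E e^{i\X_N(\chi)}\to\E e^{i\X_\infty(\chi)}$ for every real $\chi\in C_c^\infty(\R)$. This is equivalent to the convergence in distribution of $\X_N$ to $\X_\infty$. The gap probabilities converge because $\X_\infty$ almost surely has no point on the boundary of $J$.

Finally, suppose that all moments of the entries are bounded. Taking $F(x)=x^k$ and polarizing, we find that $\E\prod_{j=1}^k\X_N(\chi_j)$ has the same limit as in the Gaussian case, for all $\chi_1,\dots,\chi_k\in C_c^\infty(\R)$. By inclusion--exclusion, the $k$-point correlation measures converge on product test functions, and hence vaguely. The proof of Theorem \ref{th:main} is complete.\qed

\end{document}
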